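# Momentum dependence of the valence band excitations in V₂O₅

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically what the momentum-dependent loss function reveals about the charge-transfer excitations of vanadium pentoxide. We use a tight-binding Bethe–Salpeter model whose direct and exchange interactions have arbitrary strength and range. For one valence and one conduction band we obtain a necessary and sufficient condition for a dispersionless spectrum. It shows when the absence of dispersion does imply local final states. For any number of O 2p orbitals, the variance of the spectrum gives the products of electron and hole hopping terms, free of excitonic corrections. For two bands on the three-dimensional lattice of V–O–V rungs we solve the inverse problem completely. The loss function on any open set of momenta fixes the hopping terms up to explicit symmetries, and it fixes the electron–hole interaction at every nonzero separation through a closed recursion.

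## I. Introduction

Among the vanadium oxides, V₂O₅ is the member with a formally empty 3d shell. Its lowest excitations move an O 2p electron into a narrow V 3d$_{xy}$ band, which is split off from the other conduction bands. Atzkern *et al.* [1] studied them by electron energy-loss spectroscopy (EELS) and local-density calculations. They saw features whose intensities depend on the momentum transfer **q** while their energies hardly do. Because the valence band is wide, they concluded that the final states are local. Their hopping terms came from a fit to the calculated bands.

Solutions of the Bethe–Salpeter equation (BSE) have since shown that the lowest peaks are excitons bound by more than 1 eV, with the hole mainly on the bridge oxygen [2,3]. The most complete study at finite momentum is that of Gorelov, Reining and Gatti [4]. Along **a** they found a dispersion of about 0.2 eV for the first bright exciton, caused by electron–hole exchange. Along **b** both exchange and hopping contribute. The same interplay had been analyzed for molecular crystals [5].

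These studies compute the spectrum of a given Hamiltonian. They leave open the question behind Ref. [1]: what can be concluded about the Hamiltonian from the spectrum, when the interaction is strong and unknown? Inelastic x-ray data have been transformed into images of an exciton [6], but this gives the response function rather than the Hamiltonian. A half-infinite chain is determined by one spectral function [7]. On higher-dimensional lattices with known hopping, a finitely supported potential is determined by the whole scattering matrix [8], which EELS does not measure.

Here we answer the question exactly within a lattice model. The inference of Ref. [1] is replaced by a criterion valid at every interaction strength (Sec. III A). The hopping terms (Sec. III B) and the full three-dimensional electron–hole interaction (Sec. III C) are then recovered from the loss function itself. No new measurements or numerical calculations are reported.

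## II. Methodology

### A. Structure and model

V₂O₅ is orthorhombic, with $a=11.51$ Å, $b=3.56$ Å and $c=4.37$ Å [9]. It consists of ladders with legs along **b** and V–O$_b$–V rungs along **a**, where O$_b$ is the bridge oxygen. All atoms lie in mirror planes spaced by $b/2$. The two rungs of the unit cell are related by a glide, and we treat them as equivalent. The rungs then form stacked triangular lattices with neighbor vectors $\pm\boldsymbol\delta_j$:

$$\boldsymbol\delta_{1,2}=(\pm a/2,\,b/2,\,0),\qquad \boldsymbol\delta_3=-\boldsymbol\delta_1-\boldsymbol\delta_2,\qquad \boldsymbol\delta_4=(0,0,c).$$

Each rung carries one electron orbital, the $d_{xy}$ combination that forms the split-off band. It also carries finitely many hole orbitals $\beta$. The orbital $\beta=0$ is O$_b$ $2p_y$, which dominates the onset for polarization along **a** [1]. Let $\Phi_{\bf R}$ be the state with the electron and a $\beta=0$ hole on rung **R**.

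We use the Tamm–Dancoff approximation and static screening, as in Ref. [4]. We keep the density–density part of the direct interaction and one transition density per rung, that of $\Phi_{\bf R}$. At total momentum **q** the Hamiltonian is

$$H_{\bf q}=H^0_{\bf q}+J({\bf q})\,|\Phi_{\bf q}\rangle\langle\Phi_{\bf q}|,\qquad H^0=T_e+T_h+U, \tag{1}$$

where $\Phi_{\bf q}$ is the normalized Bloch sum of the $\Phi_{\bf R}$.

- The hopping operators $T_e$ and $T_h$ are real, symmetric, periodic, off-diagonal and of finite range. We write $t_e({\bf R})=\langle{\bf R}|T_e|{\bf 0}\rangle$ and $t_h({\bf R})=\langle{\bf R},0|T_h|{\bf 0},0\rangle$. Both are even in **R**.
- $U$ is any bounded real function of $\beta$ and of the electron–hole separation **r**. It contains the orbital energies and the screened attraction.
- $J({\bf q})$ is any real function, continuous on the range of **q** considered. It contains the exchange, including its long-range part. We also put the energy of $\Phi_{\bf R}$ into $J$, so that $U\Phi_{\bf R}=0$.

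The case in which $\beta=0$ is the only hole orbital will be called the two-band model.

### B. Loss function

The loss function is ${\rm Im}[-1/\varepsilon({\bf q},\omega)]=C({\bf q})\,\mu_{\bf q}(\omega)$, where

$$\mu_{\bf q}(\omega)=\langle\Phi_{\bf q}|\delta(\omega-H_{\bf q})|\Phi_{\bf q}\rangle .$$

The form factor $C$ drops out when the spectrum is normalized to unit area. We require only $C\neq0$, for which this transition needs $q_x\ne0$.

A *scan* is a segment ${\bf q}={\bf q}_0+s{\bf g}$, with ${\bf g}\cdot{\bf R}$ an integer for all lattice vectors. We call it *dispersionless* if

$$\mu_{\bf q}(\omega)=\sum_{i=1}^{K}c_i(s)\,f_i(\omega) \tag{2}$$

for finitely many fixed line shapes $f_i$. This idealizes the observation of Ref. [1]. Features may grow, fade or appear, but they may not move or deform.

### C. Calculational details

Let $m_n({\bf q})=\int\omega^n\mu_{\bf q}\,d\omega$. The corresponding moments of $H^0$ are

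$$M_n({\bf q})=\sum_{\bf R}M_n({\bf R})\,e^{-i{\bf q}\cdot{\bf R}},\qquad M_n({\bf R})=\langle\Phi_{\bf R}|(H^0)^n|\Phi_{\bf 0}\rangle . \tag{3}$$

As usual in the method of moments [10], $M_n({\bf R})$ is a sum over paths of $n$ steps. Each step is an electron hop, a hole hop or a factor $U$, and both carriers must arrive at **R**. The sum in Eq. (3) is finite, with $M_0({\bf q})=1$ and $M_1({\bf q})=0$.

For $m(x)=\sum m_nx^n$ and $M(x)=\sum M_nx^n$, Dyson's equation for Eq. (1) reads

$$m=\frac{M}{1-JxM},\qquad\text{so that}\qquad J=m_1,\quad M=\frac{m}{1+m_1xm}. \tag{4}$$

The spectrum therefore determines $J({\bf q})$ and every $M_n({\bf q})$. Since the latter are trigonometric polynomials, data on any open set of **q** determine every $M_n({\bf R})$.

Along a scan, $M_n$ is a Laurent polynomial in $w=e^{-is}$. By its degree we mean the highest power of $w$. The following lemma eliminates the unknown function $J$.

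**Lemma.** *Suppose $\deg M_n\le\lambda n$ for all $n$, with $\lambda>0$. Let $a_n$ be the coefficient of $w^{\lambda n}$ in $M_n$, and put $A(x)=\sum a_nx^n$. If the scan is dispersionless, there are a polynomial $p$ and a constant $\eta$ such that*

$$A(x)=\frac{p(x)}{1+\eta\,x\,p(x)}. \tag{5}$$

*Proof.* By Eq. (2), the functions $m_n(s)$ span a finite-dimensional space. By Eq. (4),

$$m_n=\sum_{k=0}^nJ^k\,[x^{n-k}]M^{k+1}, \tag{6}$$

where $[x^l]$ extracts a coefficient. The factor multiplying $J^k$ has degree at most $\lambda(n-k)$, and it equals 1 for $k=n$. A linear relation among the $m_n$ is thus a monic polynomial equation for $J$, with Laurent polynomials in $w$ as coefficients.

Being continuous, $J$ coincides on some subinterval with one branch of an algebraic function of $w$. Continue this branch to $w=\infty$, where it has an expansion in descending fractional powers of $w$. All linear relations among the $m_n$ survive the continuation, so their degrees are bounded uniformly in $n$.

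If $\deg J>\lambda$, Eq. (6) gives $\deg m_n=n\deg J$, which is unbounded. Hence $J=\eta w^\lambda+\text{lower powers}$, where $\eta$ may vanish. The coefficient of $w^{\lambda n}$ in $m_n$ is then $[x^n]\,A/(1-\eta xA)$, and it must vanish for large $n$. Thus $p=A/(1-\eta xA)$ is a polynomial, which is Eq. (5). ∎

We also use a theorem of Duistermaat and van der Kallen [11]. *If $f$ is a complex Laurent polynomial in several variables, and the convex hull of its exponent vectors contains the origin, then $f^n$ has a nonzero constant term for some $n\ge1$.* Applying it to each power of $f$ shows that there are infinitely many such $n$.

## III. Results and discussion

### A. Loss functions

The position of one peak cannot establish that a carrier is localized. Let $H'_{\bf q}$ be the projection of $H^0_{\bf q}$ onto the states orthogonal to $\Phi_{\bf q}$, and let $\varphi=H^0_{\bf q}\Phi_{\bf q}$. The Green function of $\Phi_{\bf q}$ is $[z-J-\Sigma(z)]^{-1}$, with $\Sigma(z)=\langle\varphi|(z-H'_{\bf q})^{-1}|\varphi\rangle$.

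Take any curve $E({\bf q})$ lying at least $\Delta$ below the spectrum of $H'_{\bf q}$. The choice $J=E-\Sigma(E)$ produces a peak at $E({\bf q})$ with weight at least $(1+\|\varphi\|^2/\Delta^2)^{-1}$. A dominant peak can therefore be flat for wide bands, just as it can disperse for flat ones [4,5].

The spectrum as a whole is far more restrictive. Let $L_e$ and $L_h$ be the real linear spans of the vectors along which the electron and the hole can hop.

**Result 1.** *Consider the two-band model with arbitrary $U$ and $J$. Assume that $t_e(\boldsymbol\delta)e^{-i{\bf q}_0\cdot\boldsymbol\delta}+t_h(\boldsymbol\delta)\ne0$ for every $\boldsymbol\delta\perp{\bf g}$ along which at least one carrier hops. Then the scan is dispersionless if and only if* **g** *is perpendicular to $L_e\cap L_h$ and $J$ is constant along the scan.*

The assumption excludes only an accidental cancellation. It holds for almost every ${\bf q}_0$, and for every ${\bf q}_0$ if the electron and hole amplitudes differ in magnitude.

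*Proof.* First let ${\bf g}\perp L_e\cap L_h$. Both carriers must reach **R**, so $M_n({\bf R})$ vanishes unless ${\bf R}\in L_e\cap L_h$. Hence $M(x)$ does not depend on $s$. With $y=xM(x)$, Eq. (4) becomes $xm=y/(1-Jy)$. These functions of $y$ are linearly independent for different $J$, because their poles differ. Equation (2) therefore holds exactly when $J$ takes finitely many values, that is, when it is constant.

Now suppose that some ${\bf v}\in L_e\cap L_h$ has ${\bf g}\cdot{\bf v}\neq0$. We show in three steps that Eq. (5) is impossible.

(i) *The leading harmonics do not contain $U$.* Let the variables ${\bf z}=(z_1,z_2,z_3)$ record the change of the separation **r**. One hop is described by

$$F({\bf z},w)=\sum_{\boldsymbol\delta\ne0}\left[t_e(\boldsymbol\delta)\,e^{-i{\bf q}_0\cdot\boldsymbol\delta}\,w^{{\bf g}\cdot\boldsymbol\delta}+t_h(\boldsymbol\delta)\right]{\bf z}^{\boldsymbol\delta}.$$

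By assumption no terms cancel. The exponent vectors are $(\boldsymbol\delta,{\bf g}\cdot\boldsymbol\delta)$ for electron hops and $(\boldsymbol\delta,0)$ for hole hops. Their convex hull $\mathcal N$ is symmetric about the origin. Their span contains $({\bf v},{\bf g}\cdot{\bf v})-({\bf v},0)$, and hence $({\bf 0},1)$. It follows that

$$\lambda=\max\{\xi:({\bf 0},\xi)\in\mathcal N\}$$

is positive. It is rational because $\mathcal N$ has integer vertices.

A path with $n'$ hops has its exponent vector in $n'\mathcal N$. If it returns to ${\bf r}=0$, it carries at most the power $w^{\lambda n'}$. Thus $\deg M_n\le\lambda n$, and no path containing a factor $U$ contributes to $a_n$. Consequently $a_n$ is the constant term of $f^n$, where $f=w^{-\lambda}F$ is a Laurent polynomial in **z** and a root of $w$.

(ii) *The case $\eta=0$ is impossible.* The convex hull of the exponents of $f$ contains the origin. By the theorem of Ref. [11], infinitely many $a_n$ are nonzero, so $A$ is not a polynomial. A similar use of that theorem along a ray appears in Ref. [12].

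(iii) *The case $\eta\ne0$ is impossible.* We adapt a congruence argument given for rational coefficients in Ref. [13]. Let $Q=1+\eta xp=\sum_{i=0}^DQ_ix^i$, where $D=\deg p+1$. From $QA=p$ we obtain

$$Q_D\,a_n=-\sum_{i=0}^{D-1}Q_i\,a_{n+D-i}\qquad(n\ge0). \tag{7}$$

Let $\mathcal R\subset\mathbb C$ be the ring generated by $1/Q_D$ and the coefficients of $f$ and $Q$. For a prime $\ell$, the power $f^\ell$ is congruent modulo $\ell\mathcal R$ to the sum of the $\ell$th powers of the terms of $f$. Each of these contains a factor ${\bf z}^{\ell\boldsymbol\delta}$ with $\boldsymbol\delta\ne0$. For large $\ell$, no term of $f^k$ with $k<D$ can compensate that factor. Therefore

$$a_\ell,\dots,a_{\ell+D-1}\in\ell\mathcal R .$$

Applying Eq. (7) downward gives $1=a_0\in\ell\mathcal R$, so every large prime is invertible in $\mathcal R$.

This cannot happen in a finitely generated subring of $\mathbb C$. By Noether normalization there is an integer $B$ such that $\mathcal R[1/B]$ is integral over a polynomial ring over $\mathbb Z[1/B]$. A prime not dividing $B$ is not invertible in that polynomial ring, and it remains noninvertible in an integral extension. ∎

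If the hole can hop in all three dimensions, then $L_e\cap L_h=L_e$. A dispersionless scan then forces the conduction band to be exactly flat along **g**. This is the inference of Ref. [1], now established for every attraction and every exchange. No choice of the interactions can conceal the dispersion of the whole spectrum.

The condition on the hole is needed. If the electron hops only along **b** and the hole only along **c**, there is no dispersion at constant $J$, however wide the two bands are.

Finite hopping range is also needed. With $k_j={\bf k}\cdot\boldsymbol\delta_j$, take the bands $\epsilon_e=\cos(k_2+\sin k_1)$ and $\epsilon_h=\cos k_1$, and set $U=J=0$. The spectrum is the distribution of $\epsilon_e({\bf k}+{\bf q})+\epsilon_h({\bf k})$. Integration over $k_2$ removes **q** from it, although $L_e\cap L_h\neq\{0\}$.

We next admit the full O 2p manifold and consider the leg direction. Suppose that the largest advance along **b** in one hole hop is $d=b/2$ or $d=b$. Let $T$ be the part of $T_h$ that achieves this advance, and put

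$$\theta_k=\langle k{\bf b},0|\,T^{kb/d}\,|{\bf 0},0\rangle .$$

**Result 2.** *Allow any number of hole orbitals. Suppose that all electron hops other than $\pm{\bf b}$ advance by less than $b$ along the legs, and that $\theta_k\ne0$ for infinitely many $k$. For any $U$ and $J$, a dispersionless scan parallel to* **b** *implies $t_e({\bf b})=0$.*

*Proof.* Suppose $t_e({\bf b})\ne0$. Choose ${\bf g}\cdot{\bf R}=2R_y/b$ and set $P=1+b/d$, which is 2 or 3. A path to $\Phi_{\bf R}$ needs at least $PR_y/b$ steps. Equality requires every step to be a hop of maximal advance. The lemma thus applies with $\lambda=2/P$ and

$$a_{kP}=\binom{kP}{k}\left[t_e({\bf b})e^{-i{\bf q}_0\cdot{\bf b}}\right]^k\theta_k ,$$

all other $a_n$ being zero. Since $A$ is not a polynomial, Eq. (5) requires $\eta\neq0$. Then $1/A=\eta x+1/p$ grows linearly at infinity. This contradicts the invariance of $A$ under $x\to e^{2\pi i/P}x$. ∎

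The condition on $\theta_k$ involves only the valence hopping terms. For example, let $d=b$, and let the only maximal hop out of O$_b$ $2p_y$ lead to the same orbital on the next rung. Then $\theta_k=t_h({\bf b})^k\neq0$.

A weaker statement holds without the special form of Eq. (1). Take any number of transition channels and an arbitrary bounded BSE kernel multiplied by a coupling constant $\kappa$. Suppose that at $\kappa=0$ the onset of the spectrum takes infinitely many values along the scan.

Spectra with different onsets are linearly independent, and they are determined by their moments. For every $K$, some determinant $\det[m_{n_i}({\bf q}_j)]$ of order $K+1$ is therefore nonzero at $\kappa=0$. It is a polynomial in $\kappa$, and Eq. (2) would make it vanish. Hence the scan can be dispersionless for at most countably many $\kappa$.

### B. Hopping terms

The size of the dispersion is measured by the variance $\sigma^2({\bf q})=m_2-m_1^2$ of the normalized spectrum.

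**Result 3.** *For any number of hole orbitals, and independently of $U$ and $J$,*

$$\sigma^2({\bf q})=\sigma_0^2+2\sum_{{\bf R}\ne0}t_e({\bf R})\,t_h({\bf R})\cos({\bf q}\cdot{\bf R}). \tag{8}$$

*Here $\sigma_0^2$ is the sum of the squared amplitudes of all hops out of $\Phi_{\bf 0}$.*

*Proof.* Equation (4) gives $\sigma^2=M_2$. Because $U\Phi_{\bf R}=0$, no two-step path contains $U$. Either one carrier hops and returns, which gives $\sigma_0^2$, or both hop to **R** in one of two orders. ∎

Suppose that $\sigma^2$ varies by $\Delta\sigma^2$ over the Brillouin zone. Subtract its midrange value and project onto $\cos({\bf q}\cdot{\bf R})$. Since the mean of $|\cos|$ is $2/\pi$, we find

$$|t_e({\bf R})\,t_h({\bf R})|\le\frac{\Delta\sigma^2}{2\pi}. \tag{9}$$

An approximately constant variance thus bounds the electron hopping wherever the hole hopping is known to be substantial.

For an isolated two-band ladder with nearest-neighbor hopping, Eq. (8) becomes $\sigma=\sqrt2\,|t_ee^{-iq_yb}+t_h|$. The bandwidths are $4|t_e|$ and $4|t_h|$, so the smaller and the larger one are

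$$W_<=\sqrt2\,|\sigma(0)-\sigma(\pi/b)|,\qquad W_>=\sqrt2\,[\sigma(0)+\sigma(\pi/b)]. \tag{10}$$

As an illustration, take for $W_<$ the split-off bandwidth of 0.47 eV calculated in Ref. [1]. The rms width must then change by 0.33 eV between $q_y=0$ and $\pi/b$, even if the main peak stays fixed. The energy resolution in Ref. [1] was 0.11–0.16 eV.

### C. Electron–hole interaction

If the electron is immobile, $M_n({\bf R})$ vanishes for ${\bf R}\ne0$, and varying **q** reveals nothing new except $J$. If both carriers move, the momentum dependence contains the entire model.

We now take the two-band model with neighbor hopping terms $e_j=t_e(\boldsymbol\delta_j)$ and $h_j=t_h(\boldsymbol\delta_j)$, $j=1,\dots,4$. Mirror symmetry gives $e_1=e_2$ and $h_1=h_2$.

**Result 4.** *Let all $e_j$ and $h_j$ be nonzero. Let $U({\bf r})$ be invariant under ${\bf r}\to-{\bf r}$ and $r_z\to-r_z$, and let it tend to a limit $U_\infty$ at large separation. Then the normalized loss function on any open set of* **q** *determines $J$ on that set and $U({\bf r})$ for every ${\bf r}\ne0$. It also determines all hopping terms, up to the following operations, which leave the spectrum unchanged:*

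1. *exchanging the in-plane hopping terms of electron and hole;*
2. *exchanging $e_4$ and $h_4$;*
3. *reversing the signs of $e_1,e_2,h_1,h_2$ together, or of $e_4,h_4$ together.*

No functional form or decay rate is assumed for the interaction $U({\bf r})-U_\infty$. In particular, a Coulomb tail is allowed.

*Proof.* By Sec. II C we know $J$ and all $M_n({\bf R})$. Equation (8) supplies $\sigma_0^2$ and the products $e_jh_j$.

(i) *An identity for the two lowest moments at* **R**. Every ${\bf R}\neq0$ can be written as $\sum_{\nu=1}^3n_\nu{\bf u}_\nu$ with integers $n_\nu\ge0$, where

$${\bf u}_1=\boldsymbol\delta_i,\qquad{\bf u}_2=-\boldsymbol\delta_j,\qquad{\bf u}_3=\pm\boldsymbol\delta_4,$$

and $(i,j,k)$ is a permutation of $(1,2,3)$. The hops $\pm{\bf u}_\nu$ change the sum of the coordinates by $\pm1$. The remaining hops $\pm\boldsymbol\delta_k=\pm({\bf u}_2-{\bf u}_1)$ leave it unchanged. Each carrier therefore needs $N=n_1+n_2+n_3$ hops to reach **R**. We write $N=|{\bf R}|$ for this distance. Counting the orderings of the hops gives

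$$M_{2N}({\bf R})=\frac{(2N)!}{(n_1!\,n_2!\,n_3!)^2}\,(e_ih_i)^{n_1}(e_jh_j)^{n_2}(e_4h_4)^{n_3}\neq0. \tag{11}$$

A path with $2N+1$ steps contains exactly one step that does not raise the coordinate sum of either carrier. That step is a hop $\pm\boldsymbol\delta_k$ or a factor $U$.

If the electron hops by $+\boldsymbol\delta_k$, its numbers of ${\bf u}_1$ and ${\bf u}_2$ hops become $n_1+1$ and $n_2-1$. Relative to $(2N+1)M_{2N}$, these paths contribute $[n_2/(n_1+1)]\,e_ie_k/e_j$. The hop $-\boldsymbol\delta_k$ and the hole hops are counted in the same way. Hence

$$\rho({\bf R})\equiv\frac{M_{2N+1}({\bf R})}{(2N+1)M_{2N}({\bf R})}=\frac{n_2\,y_j}{n_1+1}+\frac{n_1\,y_i}{n_2+1}+\sum_{\bf r}\Pi_{\bf R}({\bf r})\,U({\bf r}), \tag{12}$$

with

$$y_1=y_2=e_3+h_3,\qquad y_3=\frac{e_1^2}{e_3}+\frac{h_1^2}{h_3}.$$

Here $\Pi_{\bf R}({\bf r})$ is the probability that the factor $U$ acts at separation **r** when the $2N+1$ steps are put in random order.

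To evaluate it, assign independent uniform times in $[0,1]$ to the steps. Suppose $U$ acts at time $v$. The numbers $X_\nu$ and $X'_\nu$ of earlier electron and hole hops along ${\bf u}_\nu$ are then independent binomial variables with parameters $(n_\nu,v)$. For ${\bf r}=\sum r_\nu{\bf u}_\nu$ this gives

$$\Pi_{\bf R}({\bf r})=\int_0^1dv\,\prod_{\nu=1}^3{\rm Prob}\,(X_\nu-X'_\nu=r_\nu). \tag{13}$$

These weights are universal: they contain no parameter of the model.

(ii) *Hopping between layers.* Put

$$\tau=|e_4e^{-iq_zc}+h_4|^2=\alpha+\gamma\cos q_zc,\qquad \alpha=e_4^2+h_4^2,\quad\gamma=2e_4h_4 .$$

In a path that returns to ${\bf r}=0$, the steps along **c** occur in opposite pairs, and each pair gives a factor $\tau$. The terms containing $\tau$ are

$$M_2:\ 2\tau,\qquad M_3:\ 2U(\boldsymbol\delta_4)\tau,\qquad M_4-3M_2^2:\ 2U(\boldsymbol\delta_4)^2\tau-6\tau^2 .$$

For the last expression, note that without $U$ the fourth cumulants of the in-plane and interlayer motions add. The interlayer one is $6\tau^2-3(2\tau)^2$. The only four-step paths containing both $U$ and a **c** hop go to $\pm\boldsymbol\delta_4$, collect $U$ twice and return.

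The coefficients of $\cos q_zc$ in the three expressions are

$$2\gamma,\qquad 2U(\boldsymbol\delta_4)\gamma,\qquad 2U(\boldsymbol\delta_4)^2\gamma-12\alpha\gamma .$$

They determine $\gamma$, $U(\boldsymbol\delta_4)$ and $\alpha$ in turn. We thus know $(e_4\pm h_4)^2$, which fixes $e_4$ and $h_4$ up to operations 2 and 3.

(iii) *Hopping within a layer.* Take $(i,j)=(1,3)$ and $n_3=0$. Let $n_1\to\infty$ with $n_2/n_1\to\zeta>0$. For $0<v<1$, the integrand in Eq. (13) is at most the largest probability of a binomial $(n_1,v)$ distribution, which tends to zero. By dominated convergence, $\Pi_{\bf R}({\bf r})\to0$ at each fixed **r**. Since $\Pi_{\bf R}$ has total weight one and $U$ is bounded,

$$\rho({\bf R})\to\zeta y_3+y_1/\zeta+U_\infty .$$

Three values of $\zeta$ determine $y_1$, $y_3$ and $U_\infty$. The sum $y_1$ and the product $e_3h_3$ fix $e_3$ and $h_3$ up to their order. The relation

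$$\sigma_0^2=4(e_1^2+h_1^2)+2(e_3^2+h_3^2)+2\alpha$$

then gives $e_1^2+h_1^2$. If $e_3\ne h_3$, this sum and $y_3$ are two independent linear equations for $e_1^2$ and $h_1^2$. If $e_3=h_3$, the sum and the product $e_1h_1$ fix the two squares up to their order. The relative sign follows from $e_1h_1$. Only operations 1 and 3 remain.

(iv) *The interaction.* The weight (13) vanishes unless $|r_\nu|\le n_\nu$ for all $\nu$. Moreover $|{\bf r}|\le\sum|r_\nu|$, with strict inequality if $r_1r_2<0$, because ${\bf u}_2-{\bf u}_1$ is a single hop.

Every site in Eq. (12) therefore has $|{\bf r}|<N$, except $\pm{\bf R}$ and their images under $r_z\to-r_z$. There are $d_{\bf R}=2$ or $4$ such sites, and $U$ equals $U({\bf R})$ on all of them. Each has the weight

$$\int_0^1[v(1-v)]^N\,dv=\frac{(N!)^2}{(2N+1)!}.$$

Solving Eq. (12) for $U({\bf R})$ gives

$$U({\bf R})=\frac{(2N+1)!}{d_{\bf R}\,(N!)^2}\left[\rho({\bf R})-\frac{n_2\,y_j}{n_1+1}-\frac{n_1\,y_i}{n_2+1}-\sum_{|{\bf r}|<N}\Pi_{\bf R}({\bf r})\,U({\bf r})\right]. \tag{14}$$

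Starting from the convention $U({\bf 0})=0$, this determines $U$ shell by shell.

(v) *The remaining freedom is real.* Operation 3 changes the sign of both orbitals on alternate ladders or layers, which leaves every $\Phi_{\bf R}$ unchanged. Operation 2 preserves $\tau$, and $e_4$ and $h_4$ enter the moments only through $\tau$. Exchanging all electron and hole amplitudes amounts to ${\bf r}\to-{\bf r}$, under which $U$ is invariant. Combined with operation 2, this exchange gives operation 1. ∎

For the nearest neighbors Eq. (14) takes the simple form

$$U(\boldsymbol\delta_4)=\frac{M_3(\boldsymbol\delta_4)}{M_2(\boldsymbol\delta_4)},\qquad U(\boldsymbol\delta_i)=\frac{M_3(\boldsymbol\delta_i)}{M_2(\boldsymbol\delta_i)}-3y_i\quad(i=1,2,3). \tag{15}$$

Once the hopping terms are known, shell $N$ requires only the moments up to order $2N+1$.

The recursion also extends to additional O 2p orbitals with known hopping terms. Suppose that every route between two bridge orbitals through the added orbitals takes more hops than the shortest direct route. Then Eq. (11) is unchanged, and so are the paths in Eq. (12) that contain $U$. The new paths add to $\rho({\bf R})$ a known term made of hopping amplitudes alone. After it is subtracted, Eq. (14) again gives the interaction of the electron with a bridge-oxygen hole at every nonzero separation.

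Results 1–4 are exact for the Hamiltonian (1), which omits phonons, antiresonant terms and further transition densities. To apply them, the spectrum of the rung transition, including its tails, must be separated from the other channels. We have not done this for the data of Ref. [1], and we give no new values of the material parameters. Step (iii) uses moments of arbitrarily high order, and the prefactor in Eq. (14) grows exponentially with $N$. With noisy data, the low-order relations (8)–(10) and (15) will therefore be the most useful.

## IV. Summary

We have determined how much of an interacting tight-binding model of V₂O₅ is fixed by its loss function. For two bands, apart from an explicit accidental cancellation, a scan is dispersionless exactly when the exchange is constant along it and no direction of motion shared by the two carriers has a component along it. For a hole that moves in three dimensions, this establishes at any interaction strength the inference of local final states made in Ref. [1]. Along the legs, the conclusion extends to the full O 2p manifold under a condition on the hopping terms alone.

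The variance of the spectrum measures the products of electron and hole hopping terms without excitonic corrections. When both carriers of the two-band model move on the rung lattice, the higher moments determine the individual hopping terms up to symmetry, together with the electron–hole interaction at every nonzero separation.

## References

[1] S. Atzkern, S. V. Borisenko, M. Knupfer, M. S. Golden, J. Fink, A. N. Yaresko, V. N. Antonov, M. Klemm and S. Horn, Phys. Rev. B **61**, 12792 (2000).

[2] V. Gorelov, L. Reining, M. Feneberg, R. Goldhahn, A. Schleife, W. R. L. Lambrecht and M. Gatti, npj Comput. Mater. **8**, 94 (2022).

[3] V. Gorelov, L. Reining, W. R. L. Lambrecht and M. Gatti, Phys. Rev. B **107**, 075101 (2023); C. Garcia *et al.*, arXiv:2403.05473.

[4] V. Gorelov, L. Reining and M. Gatti, *Exciton band structure of V₂O₅*, arXiv:2304.08415.

[5] P. Cudazzo, M. Gatti, A. Rubio and F. Sottile, Phys. Rev. B **88**, 195152 (2013).

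[6] P. Abbamonte *et al.*, Proc. Natl. Acad. Sci. USA **105**, 12159 (2008).

[7] F. Gesztesy and B. Simon, J. Anal. Math. **73**, 267 (1997).

[8] H. Isozaki and E. Korotyaev, Ann. Henri Poincaré **13**, 751 (2012).

[9] R. Enjalbert and J. Galy, Acta Crystallogr. C **42**, 1467 (1986).

[10] F. Cyrot-Lackmann, Adv. Phys. **16**, 393 (1967).

[11] J. J. Duistermaat and W. van der Kallen, Indag. Math. **9**, 221 (1998).

[12] A. van den Essen, R. Willems and W. Zhao, arXiv:0903.1478.

[13] A. Bostan, A. Straub and S. Yurkevich, *On the representability of sequences as constant terms*, arXiv:2212.10116.
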